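\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}.\quad}

\begin{document}

\title{A nonlinear stochastic heat equation: smoothness of all joint densities for a degenerate diffusion coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nonlinear stochastic heat equation on $\R^d$ driven by a Gaussian noise that is white in time. The spatial covariance may be nonhomogeneous, singular and of variable sign. For smooth coefficients and a nondegenerate noise, we prove that the solution is deterministic up to an explicit time $t_0$, and that all its finite-dimensional distributions after $t_0$ have smooth densities. Nothing is assumed about the zeros of the diffusion coefficient $\sigma$, and $t_0=0$ as soon as $\sigma(u_0(x_0))\ne0$ at one point. Absolute continuity holds for $C^1$ coefficients and any strictly positive definite covariance.
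\end{abstract}

\section{Introduction}

This paper concerns the law of the solution to
\begin{equation}\label{she}
\begin{cases}
\dfrac{\partial u}{\partial t}=\dfrac12\Delta u+b(u)+\sigma(u)\dot W(t,x),\quad t\ge0,\quad x\in\R^d,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
where $W$ is a centered Gaussian noise, white in time, with spatial covariance $q$. We ask when the vector $(u(t_1,x_1),\dots,u(t_n,x_n))$ has a smooth density if $\sigma$ is allowed to vanish. Earlier work falls into two groups.

\begin{itemize}
\item[(i)] \emph{One point.} For space-time white noise on an interval, the condition
\begin{equation}\label{pz}
\sigma(u_0(x_0))\ne0\quad\text{for some }x_0
\end{equation}
gives a density (Pardoux and Zhang \cite{PZ}), which is smooth (Mueller and Nualart \cite{MN}). Hu, Nualart and Song \cite[Theorem 5.1]{HNS} treated a H\"older continuous nonhomogeneous covariance on $\R^d$, under \eqref{pz} and $q(x_0,x_0)>0$. For $b=0$ and homogeneous nonnegative covariances, Chen, Hu and Nualart \cite{CHN} and Chen and Huang \cite{CH} replaced \eqref{pz} by a criterion involving a critical time.

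\item[(ii)] \emph{Several points at a common time.} Smoothness on the set $\{\sigma\ne0\}^n$ is due to Bally and Pardoux \cite{BP} and to Hu, Huang, Nualart and Sun \cite{HHNS}. The best results we know on all of $\R^n$ are those of \cite{CHN,CH}. They assume $b=0$, a nonnegative initial condition, and a bound
\[
|\sigma(z)|\ge c\exp\big\{-C\big[\log\tfrac1{|z|\wedge1}\big]^{\nu}\big\},\qquad z\in\R .
\]
Thus $\sigma$ may vanish only at the origin, a value which the solution then never takes.
\end{itemize}

Our purpose is to remove these restrictions on $b$, on $\sigma$ and on the sign of $u_0$. Let $\bar u$ be the solution of \eqref{she} without the noise term, and set
\begin{equation}\label{t0}
t_0=\inf\{t\ge0:\ \sigma(\bar u(t,y))\ne0\text{ for some }y\in\R^d\}.
\end{equation}
By uniqueness, $u=\bar u$ up to time $t_0$. Theorem \ref{main} says that, for a nondegenerate noise, this is the only obstruction: \emph{at distinct space-time points, the solution has a smooth joint density if and only if all the times exceed $t_0$}. In particular \eqref{pz} suffices. To our knowledge this is new even for space-time white noise and $n=2$, for instance when $\sigma(u)=\sin u$ or $\sigma(u)=u$ and $u_0$ changes sign.

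Some nondegeneracy of the noise is needed, even for $n=1$. Example \ref{counter} shows that $q(x_0,x_0)>0$ is not enough, so that \cite[Theorem 5.1]{HNS} requires an additional hypothesis. Proposition \ref{one} supplies one.

The quadratic form of the Malliavin matrix is $\int\|\sigma(u(s))\phi(s)\|_\HH^2ds$, where $\phi$ solves the adjoint of the linearized equation. For $n=1$ the function $\phi$ has a sign, and the works in (i) rely on this. For $n\ge2$ it changes sign, and one needs unique continuation for an equation with the rough potential $\sigma'(u)\dot W$. Our approach is to delete this potential. If $\sigma(u)\phi$ is small, then so is $\sigma'(u)\phi$, except where $u$ is close to a simple zero of $\sigma$. We prove that $u$ is very unlikely to stay close to such a zero. What remains is a heat equation with a bounded potential, to which Poon's frequency function \cite{Poon} applies.

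Section 2 contains the hypotheses and the classical tools. Section 3 studies the linearized equation; the negative moments obtained there go back to Mueller \cite{Mu} and to \cite{MN,CHN,CH}. Section 4 contains the estimate near simple zeros. It rests on the fact that multiplicative noise obstructs fast decay, which Hairer and Rosati \cite{HR} exploited by other means for linear equations with smooth noise. The main theorem is proved in Section 5.

We do not treat the measure-valued initial data or the $(t,x)$-dependent coefficients allowed in \cite{CHN,CH}. For very smooth covariances such as $e^{-|x-y|^2}$ we prove that the joint densities exist, but we leave their smoothness open.

\section{Preliminaries}

\subsection{The noise and the solution}

Let $q$ be a symmetric signed Radon measure on $\R^{2d}$ such that $\langle f,g\rangle_\HH=\int f(y)g(y')q(dy,dy')$ is nonnegative definite on $C_0^\infty(\R^d)$. Let $\HH$ be the completion, and let $W$ be a cylindrical Brownian motion on $\HH$ with filtration $(\mathcal F_t)$. We write $p_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Let $\mathcal G$ be the set of continuous functions $g$ with $|g(y)|\le Ce^{-c|y|^2}$ for some $c,C>0$.

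\medskip\noindent\textbf{(H1)} There is $\alpha\in(0,1]$ such that, for every $T>0$,
\[
\sup_x\int p_t(x-y)p_t(x-y')\,|q|(dy,dy')\le C_Tt^{\alpha-1},\qquad 0<t\le T.
\]
\textbf{(H2)} $\|g\|_\HH>0$ for every nonzero $g\in\mathcal G$.

\medskip\noindent\textbf{(H3)} There is an integer $k$ such that, for all $g\in\mathcal G$ and $\psi\in C_0^\infty(\R^d)$,
\[
\Big|\int g\psi\,dy\Big|\le C\|g\|_\HH\,\sup_y(1+|y|)^k\sum_{j\le k}|\nabla^j\psi(y)|.
\]

Hypothesis (H1) is condition (H1a) of \cite{HNS}. Hypothesis (H3) implies (H2). It says that the Schwartz functions belong to the Cameron--Martin space of the noise.

\begin{example}\rm
Suppose that $q$ satisfies (H1) and is homogeneous, so that $\|g\|_\HH^2=\int|\hat g|^2d\mu$. Since $\hat g$ is entire, (H2) holds if $\mu$ has a nonzero absolutely continuous part. By the Cauchy--Schwarz inequality, (H3) holds if $\mu(d\zeta)\ge c(1+|\zeta|)^{-k}d\zeta$ for some $k$. So all three hypotheses hold for space-time white noise with $d=1$, for $|x|^{-\beta}$ with $0<\beta<2\wedge d$, for $e^{-|x|}$ and for $e^{-|x|}\cos x_1$. They persist if we add any covariance satisfying (H1). They also persist if we multiply $q$ by $a(y)a(y')$, where $a$ is bounded and $1/a$ is smooth with derivatives of polynomial growth.
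\end{example}

Throughout, (H1) holds, $u_0$ is bounded and H\"older continuous, and $b,\sigma$ are $C^1$ with derivatives bounded by $K$. We call the coefficients \emph{smooth} if they are $C^\infty$ and all their derivatives of positive order are bounded. Times lie in a fixed interval $[0,T]$, and $p\ge2$.

By Minkowski's inequality and (H1), a random function $g$ with $\|g(y)\|_p\le a\,p_t(x-y)$ for all $y$ satisfies
\begin{equation}\label{basic}
\big\|\,\|g\|_\HH\big\|_p\le Ca\,t^{(\alpha-1)/2}.
\end{equation}
If the majorant is a sum of two Gaussian kernels, we split $g$ accordingly. We always combine \eqref{basic} with the Burkholder--Davis--Gundy inequality, whose constant is at most $2\sqrt p$. We also use
\begin{equation}\label{pinc}
|p_t(x)-p_t(x')|\le C\big(|x-x'|/\sqrt t\,\big)^{\alpha/2}\big(p_{2t}(x)+p_{2t}(x')\big).
\end{equation}

Equation \eqref{she} has a unique mild solution, and for some $\gamma\in(0,1)$
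\begin{equation}\label{ubounds}
\|u(Q)\|_p\le e^{Cp^{1/\alpha}},\qquad \|u(Q)-u(Q')\|_p\le C_p|Q-Q'|^\gamma
\end{equation}
for $Q,Q'\in[0,T]\times\R^d$. See \cite[Section 4]{HNS}, where the covariance enters only through \eqref{basic}. The growth in $p$ follows by running the Picard iteration with the weight $e^{-\omega t}$, $\omega=Cp^{1/\alpha}$, as in Lemma \ref{linear} below. We take $u$ continuous.

\subsection{Malliavin calculus}

We use the notation of \cite{Nu}, and write $M_F=(\langle DF_i,DF_j\rangle)_{ij}$ for the Malliavin matrix of a vector $F$. The usual Picard iteration (see \cite{NQ} and \cite[Section 5]{HNS}) needs only \eqref{basic} for Hilbert-valued $g$. It shows that $u(t,x)\in\mathbb D^{1,p}$. For smooth coefficients it shows that $u(t,x)\in\mathbb D^\infty$, with all Sobolev norms bounded uniformly in $(t,x)$. The following criteria are Theorem 2.1.2, Lemma 2.3.1 and Proposition 2.1.5 of \cite{Nu}.

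\begin{theorem}\label{criteria}
If $F\in(\mathbb D^{1,2})^n$ and $\det M_F>0$ a.s., then $F$ has a density. If $F\in(\mathbb D^\infty)^n$ and $\sup_{|\xi|=1}P(\langle M_F\xi,\xi\rangle<\epsilon)=O(\epsilon^p)$ for every $p$, then the density belongs to the Schwartz space.
\end{theorem}

The next lemma is a localized integration by parts, in the spirit of \cite{BP}. What matters is that the exponent $2$ does not depend on $m$.

\begin{lemma}\label{ball}
Let $F\in(\mathbb D^\infty)^m$, $z\in\R^m$, $r>0$ and $0<\varrho\le1$. Then
\[
P\big(\max_i|F_i-z_i|\le r,\ \lambda_{\min}(M_F)\ge\varrho\big)\le C(r/\varrho^2)^m,
\]
where $C$ depends only on $m$ and on finitely many Sobolev norms of $DF$.
\end{lemma}

\begin{proof}
Choose smooth functions $\chi,\Psi$ of a symmetric matrix, bounded together with all their derivatives, such that $\one_{\{\lambda_{\min}\ge1\}}\le\chi\le\one_{\{\lambda_{\min}\ge1/2\}}$ and $\Psi(A)=A^{-1}$ when $\lambda_{\min}(A)\ge1/4$. With $\delta$ the divergence operator, set
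\[
H_0=\chi(M_F/\varrho),\qquad U_i=\varrho^{-1}\sum_j\Psi(M_F/\varrho)_{ij}DF_j,\qquad H_i=\delta(H_{i-1}U_i).
\]
Since $\delta$ is local, every $H_i$ vanishes on $\{\lambda_{\min}(M_F)<\varrho/2\}$. Off this event $\langle DF_j,U_i\rangle=\one_{\{i=j\}}$. By duality,
\[
E[\partial_1\cdots\partial_m\varphi(F)H_0]=E[\varphi(F)H_m].
\]
Put $N_{k,p}(G)=\sum_{j\le k}\varrho^j\|D^jG\|_p$. The chain rule gives $N_{k,p}(H_0)\le C$ and $N_{k,p}(U_i)\le C/\varrho$. Meyer's inequalities give $N_{k,p}(\delta(U))\le C\varrho^{-1}N_{k+1,p}(U)$. By the Leibniz rule and induction, $E|H_m|\le C\varrho^{-2m}$. Now take $\varphi(x)=\prod_i\int_{-\infty}^{x_i}\varphi_0((v-z_i)/r)dv$, with $\varphi_0$ smooth and $\one_{[-1,1]}\le\varphi_0\le\one_{[-2,2]}$.
\end{proof}

\subsection{Unique continuation without noise}

For measurable $V$ with $|V|\le K$, let $\Gamma^V(t,x;s,y)$ be the fundamental solution of $\partial_t=\frac12\Delta+V$. By the Feynman--Kac formula, its ratio to $p_{t-s}(x-y)$ lies between $e^{-K(t-s)}$ and $e^{K(t-s)}$. Fix distinct points $Q_i=(t_i,x_i)$, $1\le i\le n$, and times $0\le s_0<s_1<\min_it_i$. Set $\phi^V_\xi(s,y)=\sum_{i:t_i>s}\xi_i\Gamma^V(Q_i;s,y)$.

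\begin{lemma}\label{uc}
There are $c_0,C>0$ with the following property. If $|V|\le K$, $|\xi|=1$ and $\|g-\phi_\xi^V(s_1)\|_{L^1(\R^d)}\le c_0$, then $f(s,y)=\int g(x)\Gamma^V(s_1,x;s,y)dx$ satisfies
\[
|f(s,y)|\le C,\qquad\int f(s,y')^2p_h(y-y')dy'\ge h^{C(1+|y|^2)}
\]
for all $s\le s_0$, $y\in\R^d$ and $0<h\le1/2$.
\end{lemma}

\begin{proof}
The upper bound is clear. For the lower bound we follow the method of \cite{Poon}.

\step1 Let $f$ be any bounded solution of $\partial_sf+\frac12\Delta f+Vf=0$ on a time interval starting at $s$. For $r=e^{-\varsigma}\ge h$, put $v(\varsigma,z)=f(s-h+r,y+\sqrt r\,z)$. In $L^2(p_1(z)dz)$ we have $v'=-\mathcal Av+rVv$, where $\mathcal A=\frac12(z\cdot\nabla-\Delta)$ is self-adjoint and nonnegative. By maximal regularity, $\mathcal N=\langle\mathcal Av,v\rangle/\|v\|^2$ is locally absolutely continuous while $v\ne0$, and
\begin{equation}\label{freq}
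\begin{gathered}
\mathcal N'=\frac{2\langle(\mathcal A-\mathcal N)v,\,-(\mathcal A-\mathcal N)v+rVv\rangle}{\|v\|^2}\le\frac{K^2r^2}2,\\
|(\log\|v\|)'+\mathcal N|\le Kr .
\end{gathered}
\end{equation}
Both right-hand sides are integrable in $\varsigma$. In particular $v$ cannot reach $0$. So $f(s)\not\equiv0$ whenever $f$ is nonzero at a later time.

\step2 Fix $s_0<s_2<s_3<s_1$. We claim that $\|\phi^V_\xi(s_2)\|_{L^2}$ is bounded below, uniformly in $V$ and in unit vectors $\xi$. Choose $i$ with $\xi_i\ne0$ and $t_i$ minimal. Then $\phi^V_\xi(s,x_i)$ is unbounded as $s\uparrow t_i$, so $\phi^V_\xi(s_2)\not\equiv0$ by Step 1.

The $j$th term of the Duhamel series of $\Gamma^V$ is the integral of $V^{\otimes j}$ against an integrable kernel. Hence $\Gamma^V(Q_i;s_2,y)$ is continuous in $V$ for the weak$^*$ topology. The claim follows by Gaussian domination and compactness. By the same domination, if $c_0$ is small, there are $c,R_0>0$ such that the function $f$ of the statement satisfies $\int_{|y|\le R_0}f(s_2,y)^2dy\ge c$.

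\step3 Put $r_j=s_j-s+h$. Then $\|v\|\le C$ at $r=r_3$, and $\|v\|\ge c\,e^{-C|y|^2}$ at $r=r_2$. Also $r_3/r_2\ge1+c$. By \eqref{freq}, $\mathcal N\le C(1+|y|^2)$ somewhere between $r_2$ and $r_3$, and hence for all $r\le r_2$. Integrating the second relation of \eqref{freq} from $r_2$ to $h$ gives the result.
\end{proof}

\section{The linearized equation}

Let $\theta$ be a predictable field with $|\theta|\le K$. For a fixed initial time $s$, define
\begin{align*}
\mathcal Iv(t,x)&=\int_s^t\!\!\int p_{t-r}(x-z)b'(u(r,z))v(r,z)\,dz\,dr,\\
\mathcal J_\theta v(t,x)&=\int_s^t\!\!\int p_{t-r}(x-z)\theta(r,z)v(r,z)\,W(dr,dz).
\end{align*}
Let $\Gamma_\theta(t,x;s,y)$ be the solution of $v=p_{t-s}(x-y)+\mathcal Iv+\mathcal J_\theta v$, extended by $0$ for $t\le s$. Thus $\Gamma_0=\Gamma^V$ with $V=b'(u)$.

\begin{lemma}\label{linear}
Let $0\le a\le\alpha/4$ and $j\in\{1,2\}$. Suppose that $f$ is predictable and $\|f(t,x)\|_p\le(t-s)^{-a}p_{j(t-s)}(x-y)$. Then $\mathcal J_\theta f$ and the solution of $v=f+\mathcal Iv+\mathcal J_\theta v$ satisfy the same bound, multiplied by $e^{Cp^{1/\alpha}}$. The same holds for a sum of two such majorants.

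Moreover, suppose that $|\theta(r,\cdot)|\le\mu+K\one_S(r)$ for a Borel set $S$ of times, and that $\sqrt p\,(\mu+|S|^{\alpha/2})\le c$. Then, also conditionally on $\mathcal F_s$,
\begin{equation}\label{perturb}
\|(\Gamma_\theta-\Gamma_0)(t,x;s,y)\|_p\le C\sqrt p\,(\mu+|S|^{\alpha/2})\,p_{t-s}(x-y).
\end{equation}
\end{lemma}

\begin{proof}
Put $[v]=\sup_{t,x}e^{-\omega(t-s)}(t-s)^a\|v(t,x)\|_p/p_{j(t-s)}(x-y)$. We have $p_{t-r}\le2^{d/2}p_{j(t-r)}$ and
\[
p_{j(t-r)}(x-z)p_{j(r-s)}(z-y)=p_{j(t-s)}(x-y)p_{j\varsigma}(z-z_0),\qquad\varsigma=\frac{(t-r)(r-s)}{t-s},
\]
with $z_0$ independent of $z$. Hence $[\mathcal Iv]\le C\omega^{-1}[v]$, and by \eqref{basic}
\[
[\mathcal J_\theta v]^2\le Cp\,[v]^2\sup_t\int_s^t\|\theta(r)\|_\infty^2\,e^{-2\omega(t-r)}\Big(\frac{t-s}{r-s}\Big)^{2a}\varsigma^{\alpha-1}dr .
\]
Splitting at the midpoint shows that the integral is at most $C\omega^{-\alpha}$. So $\mathcal I+\mathcal J_\theta$ has norm at most $1/2$ when $\omega=Cp^{1/\alpha}$, which proves the first part.

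For the second part take $a=0$, $j=1$, and a fixed $\omega$ for which $\mathcal I$ has norm at most $1/4$. The integral is at most $C(\mu^2+|S|^\alpha)$, so $\mathcal J_\theta$ also has norm at most $1/4$. Now use $\Gamma_\theta-\Gamma_0=(1-\mathcal I)^{-1}\mathcal J_\theta\Gamma_\theta$. The conditional version follows on multiplying the equation by $\one_A$, $A\in\mathcal F_s$.
\end{proof}

\begin{lemma}\label{kernel}
For $s<r<t$,
\begin{equation}\label{flow}
\Gamma_\theta(t,x;s,y)=\int\Gamma_\theta(t,x;r,z)\Gamma_\theta(r,z;s,y)dz .
\end{equation}
After decreasing $\gamma$, the following also holds. If $t-s$ and $t'-s'$ are at least $\ell$, and $(t,x,s,y)$ and $(t',x',s',y')$ are at distance $\Delta\le1$, then
\begin{equation}\label{holder}
\|\Gamma_\theta(t,x;s,y)-\Gamma_\theta(t',x';s',y')\|_p\le C_p\,\ell^{-d-1}\Delta^\gamma e^{-c|x-y|^2}.
\end{equation}
\end{lemma}

\begin{proof}
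By the stochastic Fubini theorem, both sides of \eqref{flow} solve the linear equation started at time $r$ from $\Gamma_\theta(r,\cdot\,;s,y)$. So they coincide.

It is enough to prove \eqref{holder} without the Gaussian factor, and then take a geometric mean with the bound of Lemma \ref{linear}. The increment in $y$ is bounded by \eqref{pinc} and Lemma \ref{linear} with $a=\alpha/4$, $j=2$. For $s<s'$, by \eqref{flow}, $\Gamma_\theta(t,x;s,y)-\Gamma_\theta(t,x;s',y)$ equals
\begin{multline*}
\int\big[\Gamma_\theta(t,x;s',z)-\Gamma_\theta(t,x;s',y)\big]\Gamma_\theta(s',z;s,y)dz\\
+\Gamma_\theta(t,x;s',y)\Big(\int\Gamma_\theta(s',z;s,y)dz-1\Big).
\end{multline*}
The first term is controlled by the increment in $y$, and the second by \eqref{perturb} with $S=[s,s']$. For the increment in $(t,x)$, restart the equation at time $s+\ell/2$. From then on the solution is bounded in $L^p$ by $C_p\ell^{-d/2}$, and the estimates that give \eqref{ubounds} apply.
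\end{proof}

We take $\Gamma_\theta$ continuous on $\{s<t\}$.

\begin{theorem}\label{negative}
The ratio $Z(t,x;s,y)=\Gamma_\theta(t,x;s,y)/p_{t-s}(x-y)$ is a.s.\ positive, and $E[Z^p+Z^{-p}]\le\exp(Cp^{1+2/\alpha})$.
\end{theorem}

\begin{proof}
The positive moments are bounded in Lemma \ref{linear}. Let $B$ be a Brownian bridge from $(s,y)$ to $(t,x)$, independent of $W$, and let $E^B$ denote integration over $B$. For $I=[r,r']\subset[s,t]$, put $Z_I=Z(r',B_{r'};r,B_r)$. By \eqref{flow}, $Z=E^B\prod_IZ_I$ for every partition of $[s,t]$. Apply \eqref{perturb} with $S=I$ and exponent $c|I|^{-\alpha}$. Conditionally on $\mathcal F_r$ and $B$, we obtain
\begin{equation}\label{short}
P(Z_I<1/2)\le Ce^{-c|I|^{-\alpha}},\qquad EZ_I^2\le C,\qquad EZ_I\le1+C|I|.
\end{equation}
The last bound holds because the stochastic integral is centered.

\step1 Partition $[s,t]$ into $N$ equal intervals. By \eqref{short}, the conditional means of the negative part $Z_I^-$ and of $|Z_I|$ are at most $Ce^{-cN^\alpha}$ and $1+C/N$. Successive conditioning gives
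\[
EZ^-\le\sum_IE\Big[Z_I^-\prod_{I'\ne I}|Z_{I'}|\Big]\le CNe^{-cN^\alpha}.
\]
Letting $N\to\infty$ shows that $Z\ge0$.

\step2 Call a dyadic subinterval $I$ of $[s,t]$ bad if $Z_I<1/2$. Let $N_j$ be the number of bad intervals of generation $j$, and $N=\sum_jN_j$. Starting from $[s,t]$, halve repeatedly all the bad intervals of the current partition. For fixed $W$, the products $\prod Z_I$ over the successive partitions form a nonnegative martingale under $E^B$, by \eqref{flow}. If $N<\infty$, the process stops at a partition with at most $N+1$ intervals, none of them bad. Fatou's lemma gives $Z\ge E^B2^{-N-1}$, and Jensen's inequality gives $EZ^{-p}\le Ee^{p(N+1)}$.

By \eqref{short} and successive conditioning,
\[
Ee^{pj^2N_j}\le\big(1+C\exp(pj^2-c2^{j\alpha})\big)^{2^j}.
\]
Choose $j_0\ge1$ such that $2^{j_0}\le Cp^{2/\alpha}$ and $pj^2\le\frac c22^{j\alpha}$ for $j>j_0$. H\"older's inequality with exponents $j^2$ gives $E\exp(p\sum_{j>j_0}N_j)\le C$. Since $\sum_{j\le j_0}N_j\le2^{j_0+1}$, the theorem follows.
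\end{proof}

From now on $\Gamma=\Gamma_{\sigma'(u)}$. We have $D_su(t,x)=\sigma(u(s,\cdot))\Gamma(t,x;s,\cdot)$, because both sides solve the same linear $\HH$-valued equation. By \eqref{ubounds}, \eqref{holder} and Kolmogorov's criterion, this function a.s.\ belongs to $\mathcal G$ for all $s$. The Malliavin matrix $M$ of $(u(Q_1),\dots,u(Q_n))$ therefore satisfies
\begin{equation}\label{form}
\langle M\xi,\xi\rangle=\int_0^T\|\sigma(u(s))\phi(s)\|_\HH^2\,ds,\qquad\phi(s,y)=\sum_i\xi_i\Gamma(Q_i;s,y).
\end{equation}

Two observations will be used repeatedly. First, for a random field $g$ and times $s=r_0<\dots<r_N$, \eqref{flow} gives
\begin{equation}\label{tele}
\begin{aligned}
g(s,y)&=\int g(r_N,x)\Gamma_\theta(r_N,x;s,y)dx+\sum_{\nu<N}\int e_\nu(z)\Gamma_\theta(r_\nu,z;s,y)dz,\\
e_\nu(z)&=g(r_\nu,z)-\int g(r_{\nu+1},x)\Gamma_\theta(r_{\nu+1},x;r_\nu,z)dx,
\end{aligned}
\end{equation}
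where the term $\nu=0$ means $e_0(y)$. Restricted to any event $G$, the $\nu$th term has $L^p$ norm at most $C_p\sup_z\|\one_Ge_\nu(z)\|_{2p}$.

Second, if $0<r'-r\le\tau\le\mu^{4/\gamma}\le1$, then
\begin{equation}\label{osc}
P\big(|u(r',x)-u(r,z)|\ge\mu\big)^{1/p}\,p_{r'-r}(x-z)\le C_p\,\tau^2p_{2(r'-r)}(x-z).
\end{equation}
Indeed, by \eqref{ubounds} and Chebyshev's inequality, the left side is at most $C_{p,j}(\tau^{\gamma/2}/\mu)^jp_{2(r'-r)}(x-z)$ for every $j$.

The next lemma removes the noise from the equation of $\phi$ wherever $\phi$ is small. Let $0<h_0,\mu<1$, let $\mathcal C\subset\R$ be closed, and put
\begin{equation}\label{hat}
S=\bigcup_i(t_i-h_0,t_i],\qquad\hat\theta(r,x)=\sigma'(u(r,x))\,\one_{\{r\in S\ \mathrm{or}\ \dist(u(r,x),\mathcal C)\le2\mu\}}.
\end{equation}
Define $\hat\phi$ as in \eqref{form}, with $\Gamma_{\hat\theta}$ in place of $\Gamma$.

\begin{lemma}\label{remove}
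Let $\xi$ be a unit vector, possibly random, let $G$ be an event, and let $s\notin S$. Suppose that $\|\one_G\one_{\{u(r,x)\notin\mathcal C\}}\phi(r,x)\|_{4p}\le a$ for all $x$ and all $r\ge s$ outside $S$. Then, for all $y$ and all $0<\tau\le\mu^{4/\gamma}$,
\[
\|\one_G(\phi-\hat\phi)(s,y)\|_p\le C_p\big(a/\tau+h_0^{-d/2}\tau\big).
\]
\end{lemma}

\begin{proof}
Apply \eqref{tele} to $g=\phi-\hat\phi$ and $\Gamma_{\hat\theta}$. Use a partition of $[s,T]$ into at most $C/\tau$ steps of length at most $\tau$, which contains the points $t_i$ and $t_i-h_0$ lying in $[s,T]$. We have $g(T)=0$. On a step contained in $S$ the two kernels agree, so $e_\nu=0$. On any other step $(r,r']$,
\[
e_\nu(z)=\int\phi(r',x)(\Gamma-\Gamma_{\hat\theta})(r',x;r,z)dx,\qquad\|\phi(r',x)\|_{4p}\le C_ph_0^{-d/2}.
\]
Let $A=\{\dist(u(r,z),\mathcal C)\le\mu\}\in\mathcal F_r$ and $\theta=\sigma'(u)$. The field $v=\one_A(\Gamma-\Gamma_{\hat\theta})(\cdot\,;r,z)$ solves
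\[
v=\mathcal J_{\theta-\hat\theta}(\one_A\Gamma_{\hat\theta})+\mathcal Iv+\mathcal J_\theta v .
\]
On $A$, the difference $\theta-\hat\theta$ is nonzero only where $|u-u(r,z)|\ge\mu$. By \eqref{osc} and Lemma \ref{linear}, $\|v(r',x)\|_{4p}\le C_p\tau^2p_{2(r'-r)}(x-z)$.

On $A^c$, either $u(r',x)\notin\mathcal C$, and the hypothesis applies, or $|u(r',x)-u(r,z)|\ge\mu$, and \eqref{osc} applies. Altogether $\|\one_Ge_\nu(z)\|_{2p}\le C_p(a+h_0^{-d/2}\tau^2)$. Summing over $\nu$ finishes the proof.
\end{proof}

\section{Stochastic heat equation: propagation of smallness}

Let $L$ be a large parameter, and set
\[
\epsilon=e^{-L},\qquad\lambda=L^{1-\alpha/4},\qquad\Lambda=e^\lambda .
\]
An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(\epsilon^j)$ for every $j$, uniformly in the deterministic points involved. We will work with configurations of $m$ points. Constants, and how large $L$ must be, may depend on $m$. The exponents of $\epsilon$ denoted $k',k_0,k_1,k_*$ and so on do not.

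\begin{lemma}\label{regular}
There is $k_0$ with the following property. Let $k>0$ and $Q=(t,x)$. W.o.p., for all $P=(s,y)$ and $P'$ in $[0,T]\times B(0,2L)$ with $|P-P'|\le\epsilon^{k_0k}$, we have
\[
|u(P)|\le\Lambda,\qquad|u(P)-u(P')|\le\epsilon^k,
\]
and, if $s\le t-\epsilon^k$,
\[
|\Gamma(Q;P)-\Gamma(Q;P')|\le\epsilon^k,\qquad\frac{p_{t-s}(x-y)}\Lambda-\epsilon^k\le\Gamma(Q;P)\le\Lambda p_{t-s}(x-y)+\epsilon^k .
\]
\end{lemma}

\begin{proof}
By \eqref{ubounds}, \eqref{holder} and Kolmogorov's criterion, the H\"older constants of exponent $\gamma/2$ on these sets are w.o.p.\ at most $\epsilon^{-k(d+2)}$. This gives the bounds on increments.

At a fixed point, use \eqref{ubounds}, Theorem \ref{negative} and Chebyshev's inequality with $p=c\lambda^{\alpha/2}$. The bounds $|u|\le\Lambda/2$ and $\Lambda^{-1}\le Z\le\Lambda$ fail with probability at most $C\exp(-c\lambda^{1+\alpha/2})$. Since $(1-\alpha/4)(1+\alpha/2)>1$, they hold w.o.p.\ at all points of a lattice whose mesh is any given power of $\epsilon$. The bounds on increments, with a larger $k$, extend them off the lattice.
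\end{proof}

\begin{lemma}\label{pointwise}
Assume (H3). For each $k\ge1$ there is $k'$ such that the following holds w.o.p., for any given points $Q_1,\dots,Q_m$. If $|\xi|=1$, $|y|\le L$, no $t_i$ lies in $(s,s+\epsilon^k)$, and $|\sigma(u(s,y))\phi(s,y)|\ge\epsilon^k$, then $\langle M\xi,\xi\rangle\ge\epsilon^{k'}$.
\end{lemma}

\begin{proof}
By Lemma \ref{regular}, there is $r=\epsilon^{k''}$, with $k''$ depending on $k$ but not on $m$, such that $\sigma(u)\phi$ has constant sign and modulus at least $\epsilon^k/2$ on $[s,s+r]\times B(y,r)$. Apply (H3) to a nonnegative bump function at scale $r$ supported in this ball, and integrate in time in \eqref{form}.
\end{proof}

For the rest of this section, fix $(s_0,y_0)$ with $\sigma(\bar u(s_0,y_0))\ne0$. The next lemma finds a ball on which the noise acts. It is immediate under \eqref{pz}.

\begin{lemma}\label{source}
There are $A$ and $k_1$ such that, w.o.p., some point $(s_*,y_*)\in\epsilon^{k_1}\mathbb Z^{1+d}$ satisfies $0\le s_*\le s_0$, $|y_*|^2\le A\lambda$ and
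\[
|\sigma(u(s_*,y))|\ge L^{-A}\quad\text{for }|y-y_*|\le L^{-A}.
\]
\end{lemma}

\begin{proof}
Put $T_1=T+1$ and $\rho(t,y)=(T_1-t)^{-d/2}\exp\big(|y|^2/(2(T_1-t))\big)$. For $r<t$,
\begin{equation}\label{rho}
p_{t-r}(x-z)\rho(r,z)=\rho(t,x)\,p_{\vartheta(t-r)}(z-\vartheta x),\qquad\vartheta=\frac{T_1-r}{T_1-t}\in[1,T_1].
\end{equation}
By \eqref{ubounds} and Kolmogorov's criterion, $\sup_{t,y}|u(t,y)|/(1+|y|)$ has all moments. So the process $\sup_y|\sigma(u(t,y))|/\rho(t,y)$ is continuous, and the supremum is attained. Let $\tau$ be the first time at which this process is at least $L^{-2}$.

Set $w=u-\bar u$. In the mild equation for $w(t,x)$ on $\{t\le\tau\}$, the stochastic integrand $\sigma(u)$ is bounded by $L^{-2}\rho$. By \eqref{rho}, \eqref{basic} and Gronwall's lemma,
\[
\|\one_{\{t\le\tau\}}w(t,x)\|_p\le C\sqrt p\,L^{-2}\rho(t,x).
\]
If $|x|\le L$ and $|x-x'|\le1/L$, then $|\rho(t,x)-\rho(t,x')|\le CL|x-x'|\rho(t,x)$. Applying \eqref{pinc} to the right side of \eqref{rho}, we get in the same way
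\[
\|\one_{\{t\le\tau\}}(w(t,x)-w(t,x'))\|_p\le C\sqrt p\,L^{-1}\rho(t,x)|x-x'|^{\alpha/2}.
\]
The constants do not depend on $p$, and we take $p=L^2$.

The first bound shows that, w.o.p., $|w(s_0,y_0)|\le C/L$ if $\tau>s_0$. This is incompatible with $|\sigma(u(s_0,y_0))|<L^{-2}\rho(s_0,y_0)$. So $\tau\le s_0$ w.o.p., and $|\sigma(u(\tau,y_1))|\ge L^{-2}\rho(\tau,y_1)$ for some $y_1$. W.o.p.\ we have $|u|\le\Lambda$ for $|y|\le L$, and $|u|\le(1+|y|)/\epsilon$ everywhere. Hence $|y_1|^2\le C\lambda$.

Let $k_1=k_0+1$. The second bound shows that, w.o.p.,
\[
|w(t,x)-w(t,x')|\le C\rho(t,x)|x-x'|^{\alpha/2}
\]
for all pairs as above in the lattice $\epsilon^{k_1}\mathbb Z^{1+d}$ with $t\le\tau$. Round $(\tau,y_1)$ to a lattice point $(s_*,y_*)$ with $s_*\le\tau$. Lemma \ref{regular} and the H\"older continuity of $\bar u$ give, for $|y-y_*|\le L^{-A}$,
\[
|u(s_*,y)-u(\tau,y_1)|\le C\rho(\tau,y_1)L^{-A\alpha/2}+CL^{-A\gamma}+2\epsilon .
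\]
For large $A$ this is $o(L^{-2}\rho(\tau,y_1))$, and the lemma follows.
\end{proof}

Until the end of the section, the coefficients are smooth and (H3) holds. Let $z_1,\dots,z_m$ be zeros of $\sigma$ with $|\sigma'(z_i)|\ge\epsilon$. Consider points $Q_i=(t_i,x_i)$ with $t_i>0$ and $|x_i|\le L/2$, and convex sets $\Pi_i\ni Q_i$, in one of two configurations.
\begin{itemize}
\item[(a)] The times satisfy $t_{i+1}-t_i\ge h\ge\Lambda^{-1}$, and
\[
\Pi_i=\{(s,y):(t_i-h)_+\le s\le t_i,\ |y-x_i|^2\le(t_i-s)L/m\}.
\]
\item[(b)] All $t_i$ equal $t$, $|x_i-x_j|^2\ge8\lambda h$ for $i\ne j$, and $\Pi_i=[(t-h)_+,t]\times\{x_i\}$.
\end{itemize}

\begin{lemma}\label{twosteps}
For each $k\ge2$ there is $k'>k$ such that, in both configurations, the following holds outside an event of probability $C\epsilon^m$. If $|u(Q_i)-z_i|\le\epsilon^{k'}$ for every $i$, then $|u-z_i|\le\epsilon^k$ on $\Pi_i$ for some $i$.
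\end{lemma}

\begin{proof}
Suppose that the implication fails, with $k'\ge k+1$. By continuity, each $\Pi_j$ contains a point $P_j=(s_j,y_j)$ with $|u(P_j)-z_j|=\epsilon^k$. Since $\sigma''$ is bounded, $|\sigma(u(P_j))|\ge\epsilon^{k+1}/2$. We discard the exceptional events of Lemmas \ref{regular} and \ref{pointwise}. Then $|P_j-Q_j|\ge\epsilon^{k_0(k+1)}$, and the shape of $\Pi_j$ gives $t_j-s_j\ge\epsilon^{2k_0(k+1)+1}$.

We claim that the matrix $G_{ij}=\Gamma(Q_i;P_j)$ satisfies $\|G^{-1}\|\le1/\epsilon$. In case (a), $G$ is triangular. Its diagonal entries are at least $c\Lambda^{-1}e^{-L/(2m)}$, and its other entries are at most $C\Lambda^{1+d/2}$. Hence $\|G^{-1}\|\le C\Lambda^{(2+d)m}e^{L/2}$. In case (b), put $w_j=(2\pi(t-s_j))^{-d/2}\ge c$. Then $G_{jj}\ge\Lambda^{-1}w_j-\epsilon$, while $|G_{ij}|\le\Lambda^{-3}w_j+\epsilon$ for $i\ne j$. By diagonal dominance, $\|G^{-1}\|\le C\Lambda$. The claim follows in both cases.

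Thus for every unit vector $\xi$ there is $j$ with $|\sigma(u(P_j))\phi(P_j)|\ge\epsilon^{k+3}$. By Lemma \ref{pointwise}, $\lambda_{\min}(M)\ge\epsilon^{k_2}$, where $k_2\ge k$ depends on $k$ but not on $m$ or $k'$. Take $k'=2k_2+1$ and apply Lemma \ref{ball}.
\end{proof}

Configuration (a) spreads smallness over a distance of order $\sqrt{Lh}$. Configuration (b) needs only a distance of order $\sqrt{\lambda h}$ to carry it back by a time $h$. Alternating the two therefore gains a power of $L$, and a bounded number of alternations suffices.

\begin{theorem}\label{zeros}
Let $s_1>s_0$ and $A_0>0$. There is $k_*$ such that for every $m$ there is $\kappa_0>0$ with the following property. If $t_i\ge s_1$, $t_{i+1}-t_i\ge L^{-A_0}$, $|x_i|^2\le\kappa_0L$, and the $z_i$ are zeros of $\sigma$ with $|\sigma'(z_i)|\ge\epsilon$, then
\[
P\big(|u(t_i,x_i)-z_i|\le\epsilon^{k_*}\text{ for }i=1,\dots,m\big)\le C\epsilon^{m-k_*}.
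\]
\end{theorem}

\begin{proof}
Fix a candidate for the lattice point $(s_*,y_*)$ of Lemma \ref{source}. We apply Lemma \ref{twosteps} a number of times that does not depend on $m$. Starting from $k=2$ at the last application and working backwards, we obtain the exponent needed at each application, and we take $k_*$ at least as large as the first one.

The first application, in configuration (a), selects a zero $z=z_i$. We call a set \emph{small} if $|u-z|\le\epsilon^k$ on it, with $k$ the exponent of the current stage. Put $R=L^{\alpha/8}$, so that $L=\lambda R^2$.

\step1 Suppose that $[t-l,t]\times\{x\}$ is small, that $m/\Lambda\le l<l'\le t$, and that $x'$ satisfies
\begin{equation}\label{cycle}
|x-x'|+m\sqrt{8\lambda l'}\le\sqrt{lL}/m .
\end{equation}
Apply (a) to the points $(t-l+il/m,x)$ with $h=l/m$. The ball $B(x,\sqrt{lL}/m)$ is then small at some time in $[t-l,t)$. This ball contains the points $x'+j\sqrt{8\lambda l'}\,e$, $1\le j\le m$, where $e$ is a fixed unit vector. Apply (b) to them with $h=l'$. We find that
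\[
[t-l',t-l]\times\{x''\}\text{ is small for some }x''\text{ with }|x''-x'|\le m\sqrt{8\lambda l'}.
\]
For large $L$, condition \eqref{cycle} holds whenever $l'\le CRl$ and $|x-x'|\le C\sqrt{\lambda Rl}$.

\step2 Choose an integer $J$ with $R^{-J}\le L^{-A_0}$. The first application gives a small segment $[t_i-R^{-J},t_i]\times\{x_i\}$. Use Step 1 with $x'=x$, $l=R^{-j}$ and $l'=R^{-j}+R^{1-j}$, for $j=J,\dots,2$. Then use it once more with $l=R^{-1}$ and $l'=t$. We obtain a small segment $[0,s_1-o(1)]\times\{x\}$ with $|x-x_i|\le C\sqrt\lambda$.

\step3 Put $l_j=R^{-j}(s_1-s_0)/4$ and $\kappa_0=l_0/(4m^2)$. The segment just obtained contains $[s_*,s_*+2l_0]\times\{x\}$. For $j=0,1,\dots$, use Step 1 with $x'=y_*$, $t=s_*+2l_j$, $l=l_j$ and $l'=2l_j$. The result is a small segment $[s_*,s_*+l_j]\times\{x''\}$ with $|x''-y_*|\le4m\sqrt{\lambda l_j}$. Condition \eqref{cycle} holds for $j=0$ by the choice of $\kappa_0$, and for $j\ge1$ by the last sentence of Step 1.

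After a number of steps depending only on $A$ and $\alpha$, we have $|x''-y_*|\le L^{-A}$ and $|\sigma(u(s_*,x''))|\le K\epsilon^2$. So the candidate $(s_*,y_*)$ does not have the property in Lemma \ref{source}.

Each application of Lemma \ref{twosteps} has at most $m$ outcomes. For each candidate, we have therefore used a bounded number of deterministic configurations, and excluded an event of probability $C\epsilon^m$. There are at most $\epsilon^{-k_1(d+1)-1}$ candidates. Increasing $k_*$ if necessary, the theorem follows from Lemma \ref{source}.
\end{proof}

\section{Stochastic heat equation: regularity of the joint densities}

We can now state the main result.

\begin{theorem}\label{main}
Assume (H1), let $u_0$ be bounded and H\"older continuous, and define $t_0$ by \eqref{t0}. Let $Q_i=(t_i,x_i)$, $1\le i\le n$, be distinct points, and $F=(u(Q_1),\dots,u(Q_n))$. If $\min_it_i\le t_0$, then $F$ has no density. If $\min_it_i>t_0$, then the following hold.
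\begin{itemize}
\item[(1)] If (H2) holds and $b,\sigma$ are $C^1$ with bounded derivatives, then the law of $F$ is absolutely continuous.
\item[(2)] If (H3) holds and $b,\sigma$ are $C^\infty$ with bounded derivatives of every positive order, then $F$ has a density in the Schwartz space $\mathcal S(\R^n)$.
\end{itemize}
In particular, under \eqref{pz}, these conclusions hold for all positive times.
\end{theorem}

\begin{proof}
The first assertion holds because $u=\bar u$ up to time $t_0$. Otherwise choose $t_0<s_0<s_1<\min t_i$ and $y_0$ with $\sigma(\bar u(s_0,y_0))\ne0$. Put $T=\max t_i$ and $V=b'(u)$.

\medskip\noindent\emph{Proof of (1).} Let $t>t_0$. By Lemma \ref{source} and continuity, $\sigma(u)$ is a.s.\ nonzero on a nonempty open subset of $(t_0,t)\times\R^d$. By Theorem \ref{negative}, $\Gamma(t,x;s,y)>0$ a.s.\ at all rational $(s,y)$ with $s<t$. By \eqref{form}, (H2) and Theorem \ref{criteria}, the law of $u(t,x)$ has no atoms.

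On $G=\{\det M=0\}$, choose measurably a unit vector $\xi$ with $M\xi=0$. By \eqref{form} and (H2), $\sigma(u)\phi\equiv0$ on $G$. Let $\mathcal C=\{\sigma'=0\}$. The zeros of $\sigma$ outside $\mathcal C$ are countable, so for $r>t_0$ the variable $u(r,x)$ a.s.\ avoids them. Hence Lemma \ref{remove} applies with $a=0$ for $t_0<s\le s_1$ and small $h_0$. Letting $\tau\to0$ gives $\phi(s,y)=\hat\phi(s,y)$ a.s.\ on $G$.

Now let $\mu,h_0\to0$. Then $\hat\theta\to0$ boundedly, at all times other than the $t_i$. By dominated convergence, $\Gamma_{\hat\theta}-\Gamma_0=\sum_{j\ge0}\mathcal I^j\mathcal J_{\hat\theta}\Gamma_{\hat\theta}$ tends to $0$ in $L^2(\Omega)$. So on $G$ we have $\phi=\phi^V_\xi$ in $(t_0,s_1]\times\R^d$. Thus $\phi_\xi^V$ vanishes on a nonempty open subset of $(t_0,s_0)\times\R^d$. This contradicts Lemma \ref{uc} as $h\to0$, and therefore $P(G)=0$.

\medskip\noindent\emph{Proof of (2).} Let $h_0=L^{-4/\alpha}$, and define $S$ by \eqref{hat}. Take $k_*$ from Theorem \ref{zeros} with $A_0=1+4/\alpha$. Put $k=k_*+2$, and take $k'$ from Lemma \ref{pointwise}. We will prove that, for every $m$,
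\begin{equation}\label{goal}
\sup_{|\xi|=1}P\big(\langle M\xi,\xi\rangle<\epsilon^{k'}\big)\le C_m\epsilon^{m/2-k_*}.
\end{equation}
Since $k'$ and $k_*$ do not depend on $m$, Theorem \ref{criteria} then gives (2).

Fix $m$ and $\xi$. Let $\eta=\epsilon^\kappa$, where $\kappa>0$ is small, depending on $m$. Let $G_0$ be the event in \eqref{goal}, with the exceptional events of Lemmas \ref{regular}--\ref{source} removed. On $G_0$,
\begin{equation}\label{tiny}
|\sigma(u(s,y))\phi(s,y)|\le\epsilon^k\quad\text{if }|y|\le L\text{ and no }t_i\text{ lies in }(s,s+h_0/2).
\end{equation}
At such times we also have $\|\phi(s,y)\|_p\le C_ph_0^{-d/2}e^{-c|y|^2}$. So in the estimates below, the region $|y|>L$ contributes less than any power of $\epsilon$.

Define
\[
\mathcal Z=\{z:\sigma(z)=0,\ |\sigma'(z)|\ge\eta,\ |z|\le1/\eta\},\qquad\chi(s,y)=\one_{\{\dist(u(s,y),\mathcal Z)\le\eta^2\}}.
\]
Since $\sigma''$ is bounded, $\mathcal Z$ has at most $C\eta^{-2}$ elements, and
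\begin{equation}\label{simple}
|\sigma(v)|\ge\tfrac12\eta\dist(v,\mathcal Z)\quad\text{if }\dist(v,\mathcal Z)\le2\eta^2 .
\end{equation}

\step1 We show that $\chi\phi$ is small at some time shortly before each $t_i$. Put $\varsigma_{ij}=t_i-h_0+jh_0/(2m)$ for $1\le j\le m$. Let $G\subset G_0$ be the event that for every $i$ there is $j$ with
\begin{equation}\label{slice}
\sup_{|y|\le L}|\chi\phi|(\varsigma_{ij},y)\le\eta .
\end{equation}
Suppose that $G_0$ holds and $|\chi\phi|(\varsigma_{ij},y)>\eta$ with $|y|\le L$. The upper bound in Lemma \ref{regular} gives $|y|^2\le C_1\kappa L$, with $C_1$ independent of $m$ and $\kappa$. By the same lemma with exponent $3\kappa$, the nearest point of the lattice $\eta^{3k_0+1}\mathbb Z^d$ satisfies $|\phi|\ge\eta/2$ and $\dist(u,\mathcal Z)\le2\eta^2$ at time $\varsigma_{ij}$. At that point, \eqref{tiny} and \eqref{simple} give
\[
\dist(u,\mathcal Z)\le4\epsilon^k\eta^{-2}\le\epsilon^{k_*}.
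\]
On $G_0\setminus G$ this happens, for some $i$, at all $m$ times $\varsigma_{ij}$. There are at most $\eta^{-C_2m}$ choices of the lattice points and of the zeros, with $C_2$ independent of $m$ and $\kappa$. Choose $\kappa$ so that $2C_1\kappa\le\kappa_0$ and $2C_2\kappa\le1$. Theorem \ref{zeros} then gives
\[
P(G_0\setminus G)\le C\epsilon^{m/2-k_*}.
\]
It remains to prove that $G^c$ holds w.o.p.

\step2 We show that, for $s\notin S$ and all $y$,
\begin{equation}\label{dark}
\|\one_G\,\chi(s,y)\phi(s,y)\|_p\le C_p\eta .
\end{equation}
Let $t_i$ be the first of the times $t_1,\dots,t_n$ after $s$. It suffices to work on the part of $G$ where \eqref{slice} holds for a given $j$. Apply \eqref{tele} to $g=\chi\phi$ and $\Gamma$ on $[s,\varsigma_{ij}]$, with at most $C/\tau$ steps of length at most $\tau=(\eta^2/2)^{4/\gamma}$. The first term is $O(\eta)$ in $L^p$ by \eqref{slice}. By \eqref{flow},
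\[
e_\nu(z)=\int\big[\chi(r_\nu,z)-\chi(r_{\nu+1},x)\big]\phi(r_{\nu+1},x)\Gamma(r_{\nu+1},x;r_\nu,z)dx .
\]
If the bracket is nonzero, there are two possibilities. Either $|u(r_{\nu+1},x)-u(r_\nu,z)|\ge\eta^2/2$, and \eqref{osc} applies. Or $\dist(u(r_{\nu+1},x),\mathcal Z)\in[\eta^2/2,2\eta^2]$, and then \eqref{tiny} and \eqref{simple} give $|\phi(r_{\nu+1},x)|\le\epsilon$ for $|x|\le L$. So the sum over $\nu$ has $L^p$ norm at most $C_p(\epsilon/\tau+h_0^{-d/2}\tau)$ on $G$. This is $O(\eta)$ if $\kappa$ is small, which proves \eqref{dark}.

\step3 We remove the noise. Let $\mathcal C=\{|\sigma'|\le2\eta\}$, and consider a point $(s,y)$ with $s\notin S$, $|y|\le L$ and $u(s,y)\notin\mathcal C$. On $G$, if $|\sigma(u)|\ge\eta^4$ there, then $|\phi|\le\eta$ by \eqref{tiny}. Otherwise, since $|u|\le\Lambda$, there is a point of $\mathcal Z$ within $\eta^3$ of $u$, so $\chi=1$. By \eqref{dark}, the hypothesis of Lemma \ref{remove} holds with $a=C_p\eta$. Taking $\tau=\eta^{1/2}$ and $\mu=\tau^{\gamma/4}$ in that lemma, we get
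\[
\|\one_G(\phi-\hat\phi)(s,y)\|_p\le C_p\mu,\qquad s\le s_1 .
\]
Outside $S$ we have $|\hat\theta|\le C\mu$. Put $g=\hat\phi(s_1)$ and $f(s,y)=\int g(x)\Gamma^V(s_1,x;s,y)dx$. By \eqref{flow} and \eqref{perturb} on $[0,s_1]$, we have $\|(f-\hat\phi)(s,y)\|_p\le C_p\mu$ for $s\le s_0$. Chebyshev's inequality now shows that, w.o.p.,
\begin{equation}\label{close}
\one_G\int_{|y|\le L}(f-\phi)^2(s,y)dy\le\mu\quad\text{for all }s\in\epsilon^{k_1}\mathbb Z\cap[0,s_0].
\end{equation}
Next use \eqref{perturb} on $[s_1,T]$ with $p=L^2$. It gives
\[
\big\|\,\|g-\phi^V_\xi(s_1)\|_{L^1(\R^d)}\big\|_p\le CL(\mu+h_0^{\alpha/2})\le C/L .
\]
So w.o.p.\ $f$ satisfies the hypothesis of Lemma \ref{uc}.

\step4 Suppose that $G$ and the two overwhelming events of Step 3 occur. Let $(s_*,y_*)$ be given by Lemma \ref{source}. By \eqref{tiny}, $|\phi(s_*,\cdot)|\le\epsilon$ on $B(y_*,L^{-A})$. With $h=L^{-2A-2}$, \eqref{close} and the boundedness of $f$ give
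\[
\int f(s_*,y)^2p_h(y_*-y)dy\le Ch^{-d/2}(\mu+\epsilon^2)+Ce^{-L^2/4}\le e^{-cL}.
\]
By Lemma \ref{uc}, the same integral is at least $\exp(-C\lambda\log L)$. This is impossible for large $L$, since $\lambda\log L=o(L)$. Hence $G^c$ holds w.o.p., and \eqref{goal} follows.
\end{proof}

For a single point, (H2) and (H3) can be replaced by a sign condition that allows very degenerate noises.

\begin{proposition}\label{one}
Assume (H1). Suppose that there are $\zeta\in\HH$ and a Borel function $\psi$ of polynomial growth with $\langle g,\zeta\rangle_\HH=\int g\psi\,dy$ for all $g\in\mathcal G$. Suppose also that $\sigma(u_0)\psi$ is nonnegative and not a.e.\ zero. Then $u(t,x)$ has a density for all $t>0$ and $x\in\R^d$. The density is smooth if the coefficients are.
\end{proposition}

\begin{proof}
Put $X(s)=\int\sigma(u(s,y))\Gamma(t,x;s,y)\psi(y)dy=\langle D_su(t,x),\zeta\rangle_\HH$. By Jensen's inequality and Theorem \ref{negative}, $X(0)$ is positive and has all negative moments. By \eqref{ubounds} and \eqref{holder}, $X$ is $\gamma/2$-H\"older on $[0,t/2]$, with a constant $H\ge1$ that has all moments. As in \cite[Lemma 5.2]{HNS},
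\[
\|\zeta\|_\HH^2\,\|Du(t,x)\|^2\ge\int_0^{t/2}X(s)^2ds\ge\frac{X(0)^2}4\min\Big\{\frac t2,\Big(\frac{X(0)}{2H}\Big)^{2/\gamma}\Big\}.
\]
Now apply Theorem \ref{criteria}.
\end{proof}

We close with two examples showing that a condition of this kind cannot be omitted.

\begin{example}\label{counter}\rm
Let $d=1$ and $b=0$, and let $B$ denote a standard Brownian motion.
\begin{itemize}
\item[(a)] If $q(y,y')=\sin y\,\sin y'$, $\sigma\equiv1$ and $u_0=0$, then $u(t,x)=\sin x\int_0^te^{-(t-s)/2}dB_s$.
\item[(b)] If $q\equiv1$, $\sigma(u)=u$ and $u_0=\sin$, then $u(t,x)=e^{B_t-t}\sin x$.
\end{itemize}
In both cases the hypotheses of \cite[Theorem 5.1]{HNS} hold with $x_0=\pi/2$, and yet $u(t,0)=0$. Case (b) is homogeneous, so it also shows that \cite[Theorem 1.1]{CH} needs a restriction when the initial condition changes sign.

The proof in \cite{HNS} ends with Jensen's inequality for the weight $q(y,y')\sigma(u_0(y))\sigma(u_0(y'))$, and this step requires the weight to be nonnegative. When it is, Proposition \ref{one} applies, with $\zeta$ equal to $\sigma(u_0)$ times a nonnegative bump function at $x_0$.
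\end{example}

\end{document}
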